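\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Intersections with arbitrary loop erasures]{On intersections of reversible Markov chains with arbitrary loop erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J10. Secondary: 60J45; 60G17; 05C81.}
\keywords{Markov chain, loop erasure, intersections, hitting probability, capacity}

\begin{abstract}
Let $X$ and $Y$ be independent transient Markov chains with the same transition probabilities. Lyons, Peres and Schramm showed that if $Y$ meets $X$ infinitely often, then it also meets the chronological loop erasure of $X$ infinitely often. We prove that for reversible chains the order of erasure is irrelevant: cycles may be removed by any rule which depends on the whole path of $X$. Moreover, $Y$ hits the remaining path with probability at least an absolute constant times the probability that it hits $X$. No transitivity, degree bounds or heat kernel estimates are assumed. For non-reversible chains we show that the expected number of intersections is infinite.
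\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the part of a Markov path which survives the erasure of cycles, as seen by an independent copy of the chain. Let $X$ and $Y$ be independent transient chains with the same transition probabilities, and let $\mathrm{LE}(X)$ be obtained by erasing the cycles of $X$ as they are created. Lyons, Peres and Schramm \cite[Lemma~1.2, Theorem~1.1]{LPS} proved that
\begin{equation}\label{lps}
 \Pp(\mathrm{LE}(X)\cap Y\ne\emptyset)\ge 2^{-8}\,\Pp(X\cap Y\neq\emptyset),
\end{equation}
and that $\mathrm{LE}(X)\cap Y$ is a.s.\ infinite whenever $X\cap Y$ is.

The problem considered here is whether this remains true if cycles are erased in an arbitrary order.\footnote{We recall this question as a conjecture associated with \cite{LPS}. It is not stated in the arXiv version of that paper, and we have not been able to confirm the attribution.} One may keep the shortest path, for instance, or the path which $Y$ is least likely to hit. The proof of \eqref{lps} exchanges the futures of $X$ and $Y$ at a common point, and it needs the erased past to be one simple path, determined before the future is seen. An arbitrary rule has no such property. Nor can one rely on cut points, which survive every erasure, since there may be only finitely many of them.

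In Theorems~\ref{t-one} and \ref{t-inf} we answer the question for all reversible chains, hence for simple random walk on every transient graph. We do not settle the non-reversible case, for which we only obtain the weaker Proposition~\ref{p-lin}.

The idea is to estimate, for small $m$, the hitting probability of the union of \emph{all} erased paths whose own hitting probability is at most $m$. On $N$ states this is trivially at most $Nm$, and we show that the best constant improves itself. We cut $X$ into stages and apply the bound in each stage to a chain with additional killing. By reversibility, the paths $Y$ which reach a stage without meeting the earlier ones are a small fraction of all paths which reach it. This gain outweighs the losses, so the best constant is bounded in $N$.

We mention some earlier work. Erd\H os and Taylor \cite{ET} showed that two simple random walks on $\mathbb Z^d$ meet infinitely often exactly for $d\le4$, and Lawler \cite{La} treated the chronological erasure for $d=3,4$. The proof in \cite{LPS} builds on the second moment method of \cite{FS,Sa}. Reversible chains with finitely many cut points appear in \cite{JLP,BGS}, and sufficient conditions for infinitely many in \cite{HH}. Random sets lying between the chronological erasure and the whole path are studied in \cite{Cai}. The link between increments of hitting probabilities and cut times, which underlies our argument, is familiar from \cite{La}, and the zero--one argument in Section~\ref{s-thm} is taken from \cite{LPS}. We know of no earlier result for arbitrary erasures on general graphs.

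The results are stated in Section~\ref{s-set}. Section~\ref{s-aux} contains the key estimate and some potential theory. The key estimate is proved in Section~\ref{s-key} and the main results in Section~\ref{s-thm}. Two technical proofs are postponed to the appendix.

\section{Setting and main results}\label{s-set}

Let $p$ be a substochastic kernel on a countable set $V$. The missing mass goes to an absorbing point $\partial\notin V$. All chains are \emph{transient}: from any starting point, every state of $V$ is a.s.\ visited finitely often. The chain is \emph{reversible} if $\pi(x)p(x,y)=\pi(y)p(y,x)$ for some $\pi:V\to(0,\infty)$. Throughout, $X$ and $Y$ are independent chains with kernel $p$ and arbitrary starting points.

A \emph{subpath} of $X$ is a sequence of times $0=k_0<k_1<\cdots$ such that
\begin{equation}\label{link}
 X_{k_s-1}=X_{k_{s-1}},\qquad s\ge1 .
\end{equation}
Thus it uses steps of $X$ in their original order and leaves out cycles. Paths and subpaths are identified with the sets of states of $V$ which they visit. An \emph{erasure} is a subpath $\gamma=\gamma(X)$ which depends measurably on $X$. Rules using additional independent randomness are covered by conditioning.

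\begin{theorem}\label{t-one}
There is an absolute constant $c>0$ such that, for every reversible chain and every erasure $\gamma$,
\[
 \Pp(\gamma\cap Y\ne\emptyset)\ge c\,\Pp(X\cap Y\ne\emptyset).
\]
\end{theorem}

\begin{theorem}\label{t-inf}
For every reversible chain and every erasure $\gamma$, the set $\gamma\cap Y$ is a.s.\ infinite on the event that $X\cap Y$ is infinite.
\end{theorem}

By \cite[Theorem~1.4]{LPS}, two copies of a transitive chain started at $o$ a.s.\ meet infinitely often if the Green function $G(o,\cdot)$ is not square summable. This gives the following consequence.

\begin{corollary}
Let $X$ and $Y$ be copies of a transient symmetric random walk on a countable group, with any step distribution, both started at $o$. If $\sum_xG(o,x)^2=\infty$, then for every erasure $\gamma$ the set $\gamma\cap Y$ is a.s.\ infinite.
\end{corollary}

Without reversibility we have a first moment statement.

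\begin{proposition}\label{p-lin}
For any transient chain, a.s.\ on the event $\{\Pp(|X\cap Y|=\infty\mid X)>0\}$, every subpath $\gamma$ satisfies $\sum_{x\in\gamma}\Pp(Y\text{ visits }x)=\infty$.
\end{proposition}

\section{Routes and escape probabilities}\label{s-aux}

Write $T_S$ for the first time $n\ge0$ at which a chain is in $S$, and put
\[
 Z_L(x):=\Pp_x(T_L=\infty),\qquad Z_L(\partial):=1 .
\]
This function vanishes on $L$, is harmonic off $L$, and decreases as $L$ grows. Given a finite measure $\lambda$ on $V$ and sets $K\subset L\subset V$, define the \emph{cost} of $S\subset V$ by
\[
 H(S):=\Pp_\lambda(T_S<T_K).
\]
A \emph{route from $L$} is a finite sequence $k_0<\dots<k_r$ satisfying \eqref{link}, with all $X_{k_s}\in V\setminus L$, such that $k_0=0$ or $X_{k_0-1}\in L$. For $m>0$, a time is \emph{reachable} if it ends a route from $L$ of cost at most $m$. Set
\[
 R_k:=\{X_j:\ j\le k,\ j\text{ reachable}\},\qquad R_{-1}:=\emptyset,\qquad R:=\textstyle\bigcup_kR_k .
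\]
Our key estimate reads as follows.

\begin{proposition}\label{p-key}
There are absolute constants $C$ and $\eps_0\in(0,\frac12)$ such that for every reversible chain, every starting point, all $\lambda$, $m$ and $K=L$,
\begin{equation}\label{key}
 \Ee\, H(R\cap\{Z_L\ge\eps\})\le C\eps^{-14}m,\qquad 0<\eps\le\eps_0 .
\end{equation}
\end{proposition}

Constants implicit in $\lesssim$ and $\asymp$ are absolute. In particular they do not depend on $C$ or $\eps_0$. We begin with a deterministic observation.

\begin{lemma}\label{l-cross}
Let $\sigma\le\tau$, $X_\tau\in V$ and $L'\subset B\subset V$, and assume that $X_k\notin B$ for all $k\ge\tau$. Let $\gamma$ be a subpath, or a route from a subset of $L'$ which ends at a time $\ge\tau$. Assume that the points of $\gamma$ with times $<\sigma$ lie in $L'$. Then $\gamma$ contains a route from $L'$ of the walk $(X_k)_{k\ge\sigma}$, with times in $[\sigma,\tau]$, whose endpoint is not in $B$.
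\end{lemma}

\begin{proof}
We have $k_0\le\tau$, since otherwise $X_{k_0-1}\in L'$ contradicts the assumption. Let $k_s$ be the last time of $\gamma$ not exceeding $\tau$. Then $X_{k_s}$ equals $X_\tau$ or $X_{k_{s+1}-1}$, so it is not in $B$. Follow $\gamma$ backwards from $k_s$ as long as its points stay outside $L'$. This is the required route.
\end{proof}

In the next two lemmas we \emph{assume} that the chain at hand satisfies \eqref{key} with some constant $C$, for all choices of the starting point, $L$, $\lambda$ and $m$.

\begin{lemma}\label{l-K}
For all $K\subset L$ and $\eta\le\eps_0$ we have $\Ee H(R\cap\{Z_L\ge\eta\})\lesssim C\eta^{-15}m$.
\end{lemma}

\begin{proof}
Let $W=\{Z_L\ge\eta\}$ and $D=\{Z_L<\eta/2\}$. Under $\Pp_\lambda$ consider the first visit to $W$ and each later return to $W$ after a visit to $D$, up to time $T_K$. Let $\lambda'$ be the sum of the distributions of the chain at these times, and let $H'(S)=\Pp_{\lambda'}(T_S<T_D)$. From $W$ the chain avoids $D$ forever with probability at least $\eta/2$. Hence $H'\le(1+2/\eta)H$, while $H'\ge H$ on subsets of $W$.

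Every point of $R\cap W$ therefore ends a route from $D$ of $H'$-cost at most $3m/\eta$, and it satisfies $Z_D\ge\eta/2$. Now apply \eqref{key} to $D$ and $\lambda'$.
\end{proof}

We next convert this upper bound into a lower bound for the cost of erased paths. Let $K\subset L$, $t\le\eps_0$ and $\theta>0$. Let $M_k$ be increasing sets, adapted to a filtration in which $X$ is Markov, with $M_{-1}=\emptyset$ and $M_k\setminus M_{k-1}\subset\{X_k\}\cap(V\setminus L)$. Put $M(t)=\bigcup_kM_k\cap\{Z_L\ge t\}$. For $f\in2^{\mathbb Z}$ define
\[
 \sigma_f:=\inf\{k:\ H(M_k\cap\{Z_L\ge t/8\})\ge tf/8\},\qquad L_f:=L\cup M_{\sigma_f-1}.
\]
Let $B_{f,k}$ consist of $L_f$ and the endpoints of all routes from $L_f$ of the walk $(X_j)_{j\ge\sigma_f}$ which end by time $k$ and cost at most $\theta f$. Finally, let
\[
 \tau_f:=\inf\{k\ge\sigma_f:\ X_k\in M_k\setminus M_{k-1},\ Z_{B_{f,k}}(X_k)\ge t/2\}.
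\]

\begin{lemma}\label{l-stop}
With an absolute constant $c_1$,
\[
 \sum_{f}f\,\Pp(\tau_f<\infty)\ge \Ee H(M(t))-c_1C\theta t^{-17}\,\Ee H(M(t/8)).
\]
\end{lemma}

\begin{proof}
Suppose that $H(M(t))\ge f$ and $\tau_f=\infty$. Then $\sigma_f<\infty$. Put $B=\bigcup_kB_{f,k}$ and
\[
 U_1=M_{\sigma_f-1}\cap\{Z_L\ge t/8\},\qquad U_2=B\cap\{Z_{L_f}\ge t/8\}.
\]
Every $x\in M(t)$ has $Z_B(x)<t/2$. So a chain from $x$ visits $B$ but never $L$ with probability at least $t/2$. If it does so and misses $U_1\cup U_2$, then either it visits $\{Z_L<t/8\}$ and never $L$, or it visits $\{Z_{L_f}<t/8\}$ and never $L_f$. Each alternative has probability at most $t/8$. Thus the chain hits $U_1\cup U_2$ before $L$ with probability at least $t/4$, and
\[
 tf/4\le H(U_1)+H(U_2)\le tf/8+H(U_2).
\]
Lemma~\ref{l-K}, applied at time $\sigma_f$, and Markov's inequality give
\[
 \Pp\big(H(M(t))\ge f,\ \tau_f=\infty\big)\lesssim C\theta t^{-16}\,\Pp(\sigma_f<\infty).
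\]
Multiply by $f$ and sum, using $a\le\sum_{f\le a}f\le2a$.
\end{proof}

Lemma~\ref{l-stop} will be applied to an auxiliary chain. Fix $L$ and $0<z<1/2$, write $Z=Z_L$, and put
\[
 \phi=\min\Big(\frac{Z}{2z},1\Big),\qquad o(x)=\Ee_x(Z(X_1)-2z)^+,\qquad V'=\{x\in V:Z(x)<2z\}.
\]
Let $\kappa=0$ on $L$, and on $V'\setminus L$ define $\kappa$ by
\[
 \phi(x)=\kappa(x)+(1-\kappa(x))\,\Ee_x\phi(X_1).
\]
On $V'\setminus L$ we have $\phi(x)-\Ee_x\phi(X_1)=o(x)/2z$, so that $\kappa<1$ and
\begin{equation}\label{kappa}
 \frac{o}{2z}\le\kappa\le\frac{o}{2z(1-\phi)} .
\end{equation}
The \emph{$(L,z)$-chain} has kernel $(1-\kappa(x))p(x,y)$ on $V'$. It is the original chain, killed on leaving $V'$ and also killed by an independent coin with probability $\kappa(x)$ after each visit to $x$. If $p$ is reversible, so is this chain, with weights $\pi/(1-\kappa)$. We denote its escape probabilities by $Z'$.

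\begin{lemma}\label{l-kill}
On $V'$ we have $Z'_L=\phi$. If $L\subset B\subset\{Z\le z\}$, then $Z_B\ge\frac z2Z'_B$ on $V'$.
\end{lemma}

The proof is in the appendix.

\section{Proof of Proposition~\ref{p-key}}\label{s-key}

We choose $\eps_0$ at the end. Let $C_N$ be the least $C\ge1$ for which \eqref{key} holds for all reversible chains with at most $N$ states. Each point of $R$ costs at most $m$, so $C_N\le N$. We shall prove
\begin{equation}\label{goal}
 C_N\lesssim\eps_0C_N+1 .
\end{equation}

Fix such a chain, a starting point, $L$, $\lambda$ and $m$. Let $a(\eps)=\Ee H(R\cap\{Z_L\ge\eps\})$, and choose $\eps\le\eps_0$ for which $\eps^{14}a(\eps)$ is at least half its supremum over $(0,\eps_0]$. Write $a=a(\eps)$. Then $a(\eps/2)\lesssim a$. Put
\[
 W=\{Z_L\ge\eps\},\qquad G=\{Z_L\ge\eps/2\},\qquad D=V\setminus G,\qquad \rho=\eps^7 ,
\]
where $W$ and $G$ are understood as subsets of $V$.

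\subsection*{Segments of $Y$}
Run $Y$ under $\Pp_\lambda$ until $T_L$. A \emph{segment} begins at the first visit to $W$, and a new one begins at each return to $W$ after a visit to $D$. Let $\nu$ be the sum, over all segments, of the law of the whole future of $Y$ from the beginning of the segment. Under $\nu$ the path is a $p$-chain. The segment itself occupies the times $[0,\zeta)$, where $\zeta$ is the minimum of $T_L$ and the first time after $T_D$ at which the path is in $W$.

From $D$ the chain reaches $W$ before $L$ with probability at most $1/2$. Therefore
\begin{equation}\label{seg}
 \nu(T_S<\zeta)\le3H(S),\qquad S\subset V .
\end{equation}
Given $X$, let $\Omega$ be the set of paths which visit $R$ and never visit $D$. From $x\in W$ the chain avoids $D$ with probability at least $Z_L(x)-\eps/2\ge Z_L(x)/2$. Considering the last segment of $Y$, we get
\begin{equation}\label{Om}
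 \Ee\nu(\Omega)\ge\eps a/2 .
\end{equation}
Separating visits to $R\cap W$ from visits to $R\cap(G\setminus W)$, we also get
\begin{equation}\label{Om2}
 \Ee\nu(T_{R\cap G}<\zeta,\ T_L=\infty)\le2\Ee\nu(\Omega)+3\eps a(\eps/2)\lesssim\Ee\nu(\Omega).
\end{equation}

\subsection*{Stages of $X$}
Let $Q$ be a large absolute constant, and set
\[
 z_0=1,\qquad z_1=\eps/2,\qquad z_{l+1}=\frac{z_l^2}{Qz_{l-1}}\quad(1\le l\le10).
\]
Thus $z_l\asymp\eps^l$. The lifetime of $X$ is the only stage of level $0$, and its obstacle is $L$. For $1\le l\le10$ we divide each stage of level $l-1$, the \emph{parent}, into consecutive time intervals, the stages of level $l$. The stages of each level are numbered chronologically.

If stage $j$ of level $l$ begins at time $\sigma$, its \emph{obstacle} is $L_j=L\cup R_{\sigma-1}$, and we write $Z_j=Z_{L_j}$. If $Z_j(X_\sigma)>z_l$, it is a \emph{jump stage} and consists of the time $\sigma$ only. Otherwise it is \emph{regular}. In that case we toss the coins of the $(L_j,z_l)$-chain along $X$, and the stage is $[\sigma,\sigma')$, where $\sigma'$ is the first $k>\sigma$ at which one of the following happens:
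\begin{itemize}
\item $Z_j(X_k)>z_l$;
\item the coin tossed at time $k-1$ succeeded;
\item the parent has ended.
\end{itemize}
All coins are independent, and $X$ is not affected by them. The filtration at time $k$ includes the coins tossed before $k$. Let $E_j$ be the set of points added to $R$ during stage $j$, so that $L_{j+1}=L_j\cup E_j$.

\begin{lemma}\label{l-count}
Suppose that a stage of level $l$ with obstacle $L'$ begins at a stopping time. Count the stages of level $l$ in the same parent, from this one on, during which $X$ visits $\{Z_{L'}<z_l/4\}$. The conditional expectation of this number is at most $7z_{l-1}/z_l$.
\end{lemma}

The proof is in the appendix. Put $G_0=R\cap G$. Let $G_l$ be the set of $x\in G_{l-1}$ such that $Z_j(x)\ge z_{l+1}$, where $j$ is the stage of level $l$ with $x\in E_j$. The \emph{oldest point} of a path in $\Omega$ is the point on it which entered $R$ first. Let $\Omega_l$ be the set of paths in $\Omega$ whose oldest point is in $G_l$. Note that $\Omega_0=\Omega$.

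\begin{lemma}\label{l-fringe}
If $Q$ is large enough, then $\Ee\nu(\Omega_{10})\ge\frac12\Ee\nu(\Omega)$.
\end{lemma}

\begin{proof}
Fix $l$ and consider the stages of level $l$. Let $A_j$ be the event that the path visits $E_j\cap G_{l-1}$ before $\zeta\wedge T_{L_j}$. A path in $\Omega_{l-1}\setminus\Omega_l$ with oldest point in $E_j$ visits $E_j\cap G_{l-1}\cap\{Z_j<z_{l+1}\}$ and never visits $L_j$. Hence
\[
 \nu(\Omega_{l-1}\setminus\Omega_l)\le z_{l+1}\sum_j\nu(A_j).
\]
On $A_j$ let $x$ be the first point of $E_j\cap G_{l-1}$ visited by the path. Let $s\le j$ be the last stage in the same parent with $Z_s(x)\ge z_l/4$. It exists because $x\in G_{l-1}$ and the first stage in a parent has the same obstacle as the parent. With conditional probability at least $z_l/4$, the path never visits $L_s$.

Suppose that this happens, and let $i$ be the first stage such that the path visits $E_i\cap G$ before $\zeta$. Then $s\le i\le j$. So either $j=i$, or $j$ is a later stage in the same parent and $Z_{i+1}(x)<z_l/4$.

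For a fixed path, $i$ does not depend on $j$, and the end of stage $i$ is a stopping time for $X$. By Fubini's theorem, Lemma~\ref{l-count} and \eqref{Om2},
\[
 \Ee\sum_j\nu(A_j)\le\frac4{z_l}\Big(1+\frac{7z_{l-1}}{z_l}\Big)\Ee\nu(T_{R\cap G}<\zeta,\ T_L=\infty)
 \lesssim\frac{z_{l-1}}{z_l^2}\,\Ee\nu(\Omega).
\]
Thus $\Ee\nu(\Omega_{l-1}\setminus\Omega_l)\lesssim Q^{-1}\Ee\nu(\Omega)$, with a constant independent of $Q$. Sum over $l$.
\end{proof}

From now on all stages have level $10$, and
\[
 z:=z_{10}\asymp\eps^{10},\qquad r:=z_{11}/(2z)\asymp\eps,\qquad r\le\eps_0 .
\]

\subsection*{The use of reversibility}
Consider the occupation densities
\[
 g(x)=\sum_n\Pp_\lambda(Y_n=x,\ n<T_L),\qquad g_j(x)=\sum_n\nu(Y_n=x,\ n<\zeta\wedge T_{L_j}).
\]
The second one counts only visits made by a segment which has not yet met $L_j$. Let $S_j=\{x\in E_j\cap G:\ g_j(x)>\rho g(x)\}$.

\begin{lemma}\label{l-rev}
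$\displaystyle\Ee\sum_j\nu(T_{S_j}<\zeta\wedge T_{L_j})\lesssim\frac{a}{\rho\eps}$.
\end{lemma}

\begin{proof}
First fix $X$ and the stages. For any path put $J=\{j:T_{S_j}<\zeta\wedge T_{L_j}\}$, and let $x_j$ be its position at time $T_{S_j}$. Since $S_j\subset L_{j'}$ for $j<j'$, the intervals $[T_{S_j},T_{L_j})$, $j\in J$, are disjoint and occur in decreasing order of $j$. All but the last lie in $[0,\zeta)$.

Put $h=g/\pi$. Seen backwards from a visit to $x$ before $T_L$, the past of $Y$ is a killed Markov chain, with law $\widehat\Pp_x$ and kernel
\[
 \widehat p(x,y)=\frac{g(y)p(y,x)}{g(x)}=\frac{p(x,y)h(y)}{h(x)} .
\]
The second equality is reversibility. It also shows that $h$ is $p$-superharmonic off $L$.

Call a time a \emph{start} of a path if the path is then in $W$ and does not return to $W$ without first visiting $D$. Starts of the reversed past correspond to beginnings of segments of $Y$. Hence $g_j(x)/g(x)$ is the $\widehat\Pp_x$-probability of a start before $T_{L_j}$. Under $\widehat\Pp_x$, each of the above intervals thus contains a start with conditional probability greater than $\rho$. There is at most one start before $\zeta$, so at most two intervals contain one. It follows that $\widehat\Ee_x|J|\le2/\rho$, that is,
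\begin{equation}\label{hsum}
 \Ee_x\sum_{j\in J}h(x_j)\le 2h(x)/\rho .
\end{equation}

Return to $\nu$. Call $j\in J$ \emph{typical} if
\begin{enumerate}
\item at most $16/\rho$ indices $j'\in J$ with $j'\le j$ have $h(x_{j'})\ge h(x_j)/2$;
\item $h(Y_n)\le4h(x_j)$ for $T_{S_j}\le n<T_L$.
\end{enumerate}
Apply \eqref{hsum} and the maximal inequality at time $T_{S_j}$. They show that $j$ is typical with conditional probability at least $1/2$. So it suffices to count typical indices. By (1), at most $16/\rho$ of them have $h(x_j)$ in a given dyadic interval.

Now fix the path $Y$ and let $X$ be random. In each excursion $e$ of $X$ away from $L$, consider the first time $k$, if any, with $X_k\in R_k\cap G\cap Y[0,\zeta)$. Let $y_e=X_k$, and let $h_e$ be the maximum of $h(X)$ from time $k$ to the end of $e$.

Let $j$ be typical, and suppose that $x_j$ enters $R$ during $e$. Then $y_e$ exists, $h(x_j)\le h_e$, and $y_e\in E_j\cup L_j$. The case $y_e\in E_j$ occurs for at most one $j$. If $y_e\in L_j$, then $Y$ visits $y_e$ after $T_{S_j}$, and (2) gives $h(x_j)\ge h(y_e)/4$. The excursion $e$ therefore accounts for at most
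\[
 1+\frac{16}\rho\Big(4+\log_2\frac{h_e}{h(y_e)}\Big)
\]
typical indices. The logarithm has bounded conditional mean, as $h$ is superharmonic off $L$. Since $y_e\in G$, each such excursion is the last one with conditional probability at least $\eps/2$. The sum in the lemma is thus $\lesssim(\rho\eps)^{-1}\Ee\nu(T_{R\cap G}<\zeta)$, and \eqref{seg} finishes the proof.
\end{proof}

\subsection*{Passes}
Let $i$ be a regular stage. We call the $(L_i,z)$-chain the \emph{$i$-chain}. Let $H^i_y(S)$ be the probability that, started at $y$, it hits $S$ before $L_i$. We set this to $0$ if $Z_i(y)\ge2z$. Put
\[
 \Gamma_i=\{x\in V\setminus L_i:\ Z_i(x)<2z,\ g_i(x)\le\rho g(x)\},\qquad M_i(t)=E_i\cap\{Z_i\ge2zt\}.
\]
Equip $Y$, under $\Pp_\lambda$, with its own coins for the $i$-chain. An \emph{$i$-pass} begins whenever $Y$ is in $\Gamma_i$, is in a segment which has not yet met $L_i$, and no $i$-pass is running. It lasts until the $i$-chain is killed or enters $L_i$.

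Let $\lambda_i(y)$ be the expected number of $i$-passes which begin at $y$. The measure $\lambda_i$ depends on $X$ only through $L_i$. During a pass the current segment has never met $L_i$. Hence
\begin{equation}\label{occ}
 \text{the expected number of visits of $i$-passes to $x$ is at most $g_i(x)$.}
\end{equation}
With the sum running over regular stages, define
\[
 F(t)=\Ee\sum_i\sum_y\lambda_i(y)\,H^i_y(M_i(t)).
\]
This is a bounded function of $t$, since at most $N$ of the sets $E_i$ are non-empty.

Let $\gamma$ be a route from $L$ of cost at most $m$ which ends at the last reachable time. If there is no reachable time, let $\gamma=\emptyset$.

\begin{lemma}\label{l-low}
If $\eps_0$ is small enough, then $\eps a\lesssim zF(r)+m/z$.
\end{lemma}

\begin{proof}
By \eqref{Om} and Lemma~\ref{l-fringe}, $\Ee\nu(\Omega_{10})\ge\eps a/4$. A path in $\Omega_{10}$ with oldest point $x\in E_j$ never visits $L_j$. We distinguish three cases.

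\emph{(a) Stage $j$ is regular and $x\in S_j$.} Since $Z_j\le z$ on $E_j$, Lemma~\ref{l-rev} shows that these paths have expected measure $\lesssim za/(\rho\eps)\asymp\eps^2a$. This is at most $\eps a/8$ for small $\eps_0$.

\emph{(b) Stage $j$ is regular and $x\notin S_j$.} Then $x\in\Gamma_j\cap M_j(r)$. Paths in $\Omega$ correspond to last segments of $Y$. So some $j$-pass of $Y$ visits $M_j(r)$, and $Y$ never visits $L_j$ afterwards. The expected measure is at most $zF(r)$.

\emph{(c) Stage $j$ is a jump stage.} Write $E_j=\{v_j\}$. The measure is at most
\[
 \nu(T_{v_j}<\zeta\wedge T_{L_j})\,Z_j(v_j).
\]
The last factor is also the conditional probability that $X$ avoids $L_j$ from this stage on. On that event $v_j\in\gamma$, by Lemma~\ref{l-cross} with $\sigma=\tau$. So the expected total is at most
\[
 \Ee\sum_{j:\,v_j\in\gamma}\nu(T_{v_j}<\zeta\wedge T_{L_j})
 \le\frac1z\,\Ee\sum_{j:\,v_j\in\gamma}\nu(T_{v_j}<\zeta,\ T_{L_j}=\infty)\le\frac{3m}z .
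\]
Here we used $Z_j(v_j)>z$, the disjointness of the events in the second sum, and \eqref{seg}.
\end{proof}

\begin{lemma}\label{l-up}
$zF(r)\lesssim\rho\,C_Nr^{-19}m+r^{-3}m/z$.
\end{lemma}

\begin{proof}
Choose $t\le r$ for which $t^{19}F(t)$ is at least half its supremum over $(0,r]$. Then $F(t/8)\lesssim F(t)$. Let $\theta=c_2t^{17}/C_N$ with a small absolute constant $c_2$.

\emph{Step 1.} Fix a regular stage $i$ and a point $y$ with $\lambda_i(y)>0$, and condition on the past at the beginning of the stage. Killed by the coins of this stage, by fresh coins after its end, and on leaving $\{Z_i<2z\}$, the walk $X$ is an $i$-chain. This chain is reversible and has at most $N$ states.

Apply Lemma~\ref{l-stop} to it with $C=C_N$, with $K$ and $L$ both equal to $L_i$, and with the cost $H^i_y$. Take $M_k=R_k\setminus L_i$ during the stage, and keep $M_k$ constant afterwards. By Lemma~\ref{l-kill}, the set $M(t)$ is $M_i(t)$. Summing over $i$ and $y$, we get for small $c_2$
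\[
 \Ee\sum_{i,y}\lambda_i(y)\sum_ff\,\I_{\{\tau_f<\infty\}}\ge F(t)/2 ,
\]
where $\tau_f$ depends on $(i,y)$.

Say that $(i,y,f)$ \emph{succeeds} if $\tau_f<\infty$ and, from $\tau_f$ on, the original walk $X$ avoids both $B_{f,\tau_f}$ and $\{Z_i<zt/8\}$. By Lemma~\ref{l-kill}, it avoids $B_{f,\tau_f}$ with conditional probability at least $zt/4$. The probability that it visits $\{Z_i<zt/8\}$ and avoids $L_i$ is at most $zt/8$. Let $w_i(y)$ be the sum of those $f$ for which $(i,y,f)$ succeeds. Then
\begin{equation}\label{w-low}
 \Ee\sum_{i,y}\lambda_i(y)w_i(y)\ge ztF(t)/16 .
\end{equation}

Note that $\tau_f$ is a reachable time in stage $i$. If $(i,y,f)$ succeeds, Lemma~\ref{l-cross} shows that $\gamma\cap E_i$ contains a route of $H^i_y$-cost greater than $\theta f$. Also $\sigma_f<\infty$. Consequently
\begin{equation}\label{w-up}
 w_i(y)\le\frac2\theta\,H^i_y(\gamma\cap E_i)\qquad\text{and}\qquad w_i(y)\le\frac{16}t\,H^i_y(M_i(t/8)).
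\end{equation}

In Steps 2--4 we fix $X$ and the stages. Let $I$ be the set of stages with some success, and put
\[
 u(x)=\sum_n\Pp_\lambda(Y_n=x,\ n<T_L,\ n\le T_\gamma),\qquad\Theta=\{u<g/2\}.
\]
Then $\sum_{x\in\gamma}u(x)=H(\gamma)\le m$. On $\Theta$ we have $g\le2(g-u)$. Decomposing at the last visit to $\Theta$ before $T_L$, we obtain $H(\Theta)\le2H(\gamma)\le2m$.

\emph{Step 2.} We claim that
\begin{equation}\label{overlap}
 \sum_{i\in I}H^i_x(E_i)\le33/t,\qquad x\in V.
\end{equation}
Let $i_0$ be the least $i\in I$ with $Z_i(x)<2z$. Smaller indices contribute nothing. Let $i\in I$, $i>i_0$, and let $i^-$ be its predecessor in $I$. By the definition of success, $Z_{i^-}\ge zt/8$ on $E_i$. Hence
\[
 \frac{zt}8\,H^i_x(E_i)\le\Pp_x(T_{E_i}<\infty,\ T_{L_{i^-}}=\infty).
\]
A path belongs to at most two of the events on the right. All of them lie in $\{T_{L_{i_0}}=\infty\}$, which has probability less than $2z$. So the sum in \eqref{overlap} is at most $1+32/t$.

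\emph{Step 3: passes beginning outside $\Theta$.} Start the $i$-chain from $\lambda_i\I_{\Theta^c}$. Let $q(x)$ be its expected number of visits to $x$ before $T_{L_i}$ and no later than $T_\gamma$. On the support of the initial measure, \eqref{occ} gives $q\le g_i\le\rho g\le2\rho u$. At any other $x\notin L$,
\[
 q(x)\le\sum_{v\notin\gamma}q(v)p(v,x),\qquad u(x)\ge\sum_{v\notin\gamma}u(v)p(v,x).
\]
Thus $d=(q-2\rho u)^+$ satisfies $d\le dp$. As $V$ is finite and the chain is transient, $d=0$. Decompose at the first visit to $\gamma$ and use \eqref{overlap}:
\begin{equation}\label{out}
 \sum_{i\in I}\sum_{y\notin\Theta}\lambda_i(y)H^i_y(\gamma\cap E_i)
 \le2\rho\sum_{x\in\gamma}u(x)\sum_{i\in I}H^i_x(E_i)\le\frac{66\rho m}t .
\end{equation}

\emph{Step 4: passes beginning in $\Theta$.} Consider the $i$-passes which begin in $\Theta$ and visit $M_i(t/8)$. By Lemma~\ref{l-kill}, a pass which visits $\{Z_i\le z\}$ goes on to end in $L_i$ with probability at least $1/2$. So we lose at most a factor $2$ in expectation by keeping only the first such pass in each excursion of $Y$ away from $L_i$. Since $Z_i\ge zt/4$ on $M_i(t/8)$, we lose at most a further factor $4/(zt)$ by requiring that $Y$ never visits $L_i$ afterwards.

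At most one pass remains for each $i$. The remaining passes for $i<i'$ begin in different segments. Indeed, $Y$ avoids $L_{i'}\supset E_i$ from the beginning of the segment in which the $i'$-pass begins. All these segments visit $\Theta$. By \eqref{seg},
\begin{equation}\label{in}
 \sum_i\sum_{y\in\Theta}\lambda_i(y)H^i_y(M_i(t/8))\le\frac8{zt}\cdot3H(\Theta)\le\frac{48m}{zt}.
\end{equation}

Combining \eqref{w-low}, \eqref{w-up}, \eqref{out} and \eqref{in}, we find
\[
 zt^{19}F(t)\lesssim\rho\,C_Nm+t^{16}m/z .
\]
Since $r^{19}F(r)\le2t^{19}F(t)$ and $t\le r$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-key}]
Recall that $\rho=\eps^7$, $r\asymp\eps$ and $z\asymp\eps^{10}$. Lemmas~\ref{l-low} and \ref{l-up} give
\[
 \eps a\lesssim\eps^{-12}C_Nm+\eps^{-13}m,
 \qquad\text{that is,}\qquad
 \eps^{14}a\lesssim(\eps C_N+1)m .
\]
By the choice of $\eps$, this proves \eqref{goal}. Since $C_N<\infty$, a sufficiently small absolute $\eps_0$ yields $C:=\sup_NC_N<\infty$.

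If $V$ is infinite, kill the chain on leaving finite sets $V_n\uparrow V$. This preserves reversibility, lowers costs and raises $Z_L$. Each $R_k$ is contained in the reachable set of the killed chain for large $n$, and the cost of every finite set converges to its original cost. Fatou's lemma gives \eqref{key}.
\end{proof}

\section{Proofs of Theorems~\ref{t-one}, \ref{t-inf} and Proposition~\ref{p-lin}}\label{s-thm}

\begin{proof}[Proof of Theorem~\ref{t-one}]
Apply Lemma~\ref{l-stop} with $K=L=\emptyset$, $t=\eps_0$, $\lambda$ the initial law of $Y$, and $M_k=\{X_0,\dots,X_k\}\cap(V\setminus L)$. Given $\tau_f<\infty$, the walk avoids $B_{f,\tau_f}$ from then on with probability at least $t/2$. In that case $H(\gamma)>\theta f$, by Lemma~\ref{l-cross}. The sum of the $f$ for which this happens is at most $2H(\gamma)/\theta$. Therefore
\begin{equation}\label{final}
 \Ee H(\gamma)\ge\frac{\theta t}4\Big(\Ee H(M(t))-c_1C\theta t^{-17}\,\Ee H(M(t/8))\Big).
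\end{equation}
Here $M(t)=M(t/8)$ is the whole path of $X$. Take $\theta=t^{17}/(4c_1C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-inf}]
Suppose that for some $n_0$ the event
\[
 A=\{|X\cap Y|=\infty,\ Y_k\notin\gamma\text{ for all }k\ge n_0\}
\]
has positive probability, and let $0<\delta<1/2$. By L\'evy's zero--one law there are $n\ge n_0$ and initial paths of $X$ and $Y$ up to time $n$, given which $A$ has probability greater than $1-\delta$.

Condition on these paths and consider both chains from time $n$ on, with $K=\emptyset$, $L=\{X_0,\dots,X_n\}$ and $\lambda$ the point mass at $Y_n$. The derivation of \eqref{final} applies unchanged, with the same $t$ and $\theta$. By transience $Z_L(X_k)\to1$, so $M(t)$ contains all but finitely many points of $X$. Thus $\Ee H(M(t))\ge1/2$, while $H\le1$. We obtain
\[
 \delta\ge\Ee H(\gamma)\ge\theta t/16 ,
\]
which is false for small $\delta$.
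\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-lin}]
Let $H_n(S)$ be the probability that $Y$ visits $S$ at or after time $n$. Define $R_k$ and $R$ with $L=\emptyset$ and with the additive cost $\sum_{x\in S}H_n(\{x\})$. If $X_k$ is added at time $k$, then
\[
 H_n(R_k)-H_n(R_{k-1})\le H_n(\{X_k\})\,Z_{R_{k-1}}(X_k).
\]
The last factor is the conditional probability that $X$ avoids $R_{k-1}$ from time $k$ on. By Lemma~\ref{l-cross}, all the times $k\le k'$ for which this happens lie on a single route of cost at most $m$, namely one ending at the last reachable time $\le k'$. Hence $\Ee H_n(R)\le m$.

Let $\tau$ be the first $k$ with $X_k\in V$ and $Z_{R_k}(X_k)>1-\delta$. By Lemma~\ref{l-cross}, the probability that $\tau<\infty$ and some subpath costs at most $m$ is at most $\delta$. If $\tau=\infty$, then $\delta H_n(X)\le H_n(R)$. For $s>0$ it follows that
\[
 \Pp\big(H_n(X)\ge s,\ \text{some subpath costs at most }m\big)\le\delta+\frac m{\delta s}.
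\]
Now $H_n(X)\ge\Pp(|X\cap Y|=\infty\mid X)$. If a subpath has finite cost for $n=0$, then its cost tends to $0$ as $n\to\infty$, by transience and dominated convergence. Let $n\to\infty$, and then let $m$, $\delta$ and $s$ tend to $0$, in this order.
\end{proof}

\section{Appendix}

\subsection*{Proof of Lemma~\ref{l-kill}}
By the definition of $\kappa$, the function $\phi$ is bounded and harmonic for the $(L,z)$-chain off $L$, with value $0$ on $L$ and value $1$ after killing. Along a path which avoids $L$ forever we have $Z\to1$, so such a path is eventually killed. Optional stopping gives $Z'_L=\phi$.

Stopping $Z$ at $T_B$ gives $Z_B\ge Z-z$. Put $v=\frac z2Z'_B$. Then $Z_B\ge v$ on $B$ and on $V'\cap\{Z\ge3z/2\}$. At any other $x\in V'$, \eqref{kappa} gives $\frac z2\kappa(x)\le o(x)$, and
\begin{align*}
 Z_B(x)&\ge\sum_{y\in V'}p(x,y)Z_B(y)+z\,\Pp_x(X_1\notin V')+o(x),\\
 v(x)&\le\sum_{y\in V'}p(x,y)v(y)+\frac z2\,\Pp_x(X_1\notin V')+\frac z2\,\kappa(x).
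\end{align*}
The chain a.s.\ leaves the set of these $x$. The maximum principle yields $Z_B\ge v$.\qed

\subsection*{Proof of Lemma~\ref{l-count}}
Write $z=z_l$ and $z^*=z_{l-1}$. Let the parent have obstacle $L^*$ and end at time $\sigma^*$. If the parent is a jump stage, the count is at most $1$, so assume that it is not.

From the given stopping time up to $\sigma^*$, put $U_k=Z_{L'}(X_k)$, with one exception: if $X_{\sigma^*-1}\in L^*$, replace $U_{\sigma^*}$ by $\min(U_{\sigma^*},2z^*)$. The modified step starts from the value $0$, so $U$ is a non-negative submartingale. We claim that
\begin{equation}\label{Uend}
 \Ee U_{\sigma^*}\le4z^* ,
\end{equation}
where expectations are conditional on the past. For $l=1$ this is trivial. For $l>1$ we have $Z_{L'}\le Z_{L^*}$. So $\Ee U_{\sigma^*}$ exceeds $2z^*$ by at most the expected sum of $o(X_k)$ over the times $k<\sigma^*$ with $X_k\notin L^*$, where $o$ refers to the parent. By \eqref{kappa}, this is at most $2z^*$ times the expected number of successful coins in the parent, and there is at most one. This proves \eqref{Uend}.

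Let $j$ be a counted stage, ending at $\sigma'$, and let $k$ be its first time with $U_k<z/4$. Since $Z_j\le Z_{L'}$, the stage is regular. Condition on the past at time $k$. In this stage $\phi\le1/2$, so \eqref{kappa} gives
\[
 z\,\Pp(\text{the coin at time $\sigma'-1$ succeeds})\le\Ee\big[(Z_j(X_{\sigma'})-2z)^+;\ X_{\sigma'-1}\notin L_j\big].
\]
On the other hand,
\[
 U_{\sigma'}\ge z\,\I_{\{Z_j(X_{\sigma'})>z\}}+(Z_j(X_{\sigma'})-2z)^+\,\I_{\{X_{\sigma'-1}\notin L_j\}} .
\]
The stage ends in one of the three listed ways. Hence
\[
 \Ee\big[U_{\sigma'}-U_k+z\,\I_{\{\sigma'=\sigma^*\}}\big]\ge3z/4 .
\]
The intervals $[k,\sigma')$ of the counted stages are disjoint, and at most one of them ends at $\sigma^*$. By \eqref{Uend}, the expected number of counted stages is at most
\[
 \frac{4z^*+z}{3z/4}\le\frac{7z^*}z .\qed
\]

\end{document}
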